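\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\toW}{\overset{W}{\to}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
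\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bOmega}{\mathbf{\Omega}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}

\title[State evolution for rotationally invariant matrices]{A short proof of
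state evolution for Approximate Message Passing with rotationally invariant
matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan proved that the iterates of Approximate Message Passing (AMP) algorithms for
a rotationally invariant matrix $\bW$ are asymptotically Gaussian, with Onsager
corrections and covariances given by series in the free cumulants of $\bW$. We
give a short, self-contained proof for both symmetric and rectangular matrices.
The assumptions and conclusions are the original ones: the spectrum may be
unbounded, the nonlinearities may grow polynomially, and the convergence is
almost sure in every Wasserstein distance.

Our main observation is that the covariance does not have to be computed. The
identity $\bu^\top\bW\bv=\bv^\top\bW^\top\bu$ imposes a linear equation on it.
Once the iteration is continued for infinitely many steps, the free cumulant
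series is the only solution of this equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Approximate Message Passing (AMP) algorithms alternate multiplications by a
large random matrix with entrywise nonlinearities. They arose in communications
and compressed sensing \cite{Kab03,DMM09} and are now a standard tool of
high-dimensional statistics; see \cite{FVRS22} for a survey. For a symmetric
matrix $\bW\in\RR^{n\times n}$, such an algorithm reads
\[\bz_t=\bW\bu_t-\sum_{s\leq t}b_{ts}\bu_s,\qquad
\bu_{t+1}=u_{t+1}(\bz_1,\ldots,\bz_t).\]
The subtracted sum is the \emph{Onsager correction}. With the right coefficients
$b_{ts}$, the rows of $(\bz_1,\ldots,\bz_t)$ have a Gaussian empirical limit
$\N(0,\bSigma_t^\infty)$, and the recursion for $\bSigma_t^\infty$ is called
the \emph{state evolution}. For Gaussian $\bW$ this was proved by Bolthausen
\cite{Bol14} and by Bayati and Montanari \cite{BM11}.

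Suppose now that $\bW$ has Haar-distributed eigenvectors and an arbitrary
spectrum, with free cumulants $\kappa_1,\kappa_2,\ldots$. Opper, \c{C}akmak, and
Winther \cite{OCW16} predicted that
\begin{equation}\label{eq:intro}
\bB=(b_{ts})=\sum_{j\geq0}\kappa_{j+1}\bPhi^j,\qquad
\bSigma=\sum_{i,j\geq0}\kappa_{i+j+2}\,\bPhi^i\bDelta(\bPhi^j)^\top,
\end{equation}
where $\bDelta$ is the Gram matrix of the $\bu_t$ and $\bPhi$ collects the
averaged derivatives of the nonlinearities. Fan \cite{Fan22} proved this
prediction, together with a rectangular version that was derived heuristically
in \cite{CO20}. His proof conditions on the past iterates and follows the limits
of $n^{-1}\bu_s^\top\bW^k\bu_t$ for all $s,t,k$. These are expressed by sums
over families of non-crossing partitions, and the induction closes through a
collection of block matrix identities for these sums.

\subsection{Contributions}

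We reprove the two main theorems of \cite{Fan22}, Theorems 4.3 and 5.3 in the
numbering of the arXiv version, at their full strength. The proof has three
parts.
\begin{enumerate}
\item A conditioning lemma shows that in the eigenbasis of $\bW$, the algorithm
is a linear recursion driven by Gaussian noise, provided that certain inner
products vanish.
\item These inner products vanish by the equation that defines the R-transform.
\item The symmetry of $\bW$ implies that $\bPhi\bSigma+\bDelta\bB^\top$ is
symmetric, and this forces $\bSigma$ to be the series in (\ref{eq:intro}).
\end{enumerate}
To our knowledge the third step is new. It rests on a uniqueness statement with
a proof of a few lines, Lemma \ref{lemma:sylvester}. The same lemma gives both
covariance formulas for rectangular matrices, with no further series
calculation. The symmetry relation itself appears in \cite[Lemma A.2]{Fan22},
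where it is a consequence of (\ref{eq:intro}); we use the converse implication.
We use no partitions or diagrams, and quote no earlier state evolution theorem.

Two other proofs are known for symmetric matrices. The closest to ours is that of
Liu and Ma \cite{LM24}. They split each $\bu_t$ into a linear part and a
divergence-free part, following Dudeja, Sen, and Lu \cite{DSL24}, and thereby
reduce the algorithm to the long-memory form \cite{Tak19} of orthogonal AMP
\cite{MP17}. We borrow this splitting. Our second step is also a
generating-function form of their observation that free cumulants arise by
recursively centering polynomials \cite[Proposition 1]{LM24}. Their reduction
relies on a state evolution theorem for orthogonal AMP that assumes a bounded
spectrum and Lipschitz nonlinearities and gives convergence in probability in
$W_2$. It produces the covariance in a different form, which must then be matched
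with (\ref{eq:intro}). Our argument needs neither that theorem nor this
matching. The other proof, by Gorini, Jones, Kunisky, and Pesenti
\cite[Theorem 6.28]{GJKP26}, treats polynomial nonlinearities. It specializes a
general diagram expansion based on traffic distributions, which also yields
universality results that we do not address.

The conditioning lemma in the first step is not new in substance. It is
Bolthausen's technique, as adapted to Haar matrices by Rangan, Schniter, and
Fletcher \cite{RSF19} and by Takeuchi \cite{Tak20}; see \cite{CLM25} for its use
in rectangular orthogonal AMP. We state it for a sequence of adaptive
matrix-vector products, in the spirit of Lu \cite{Lu21}, and include the proof.

\subsection{Organization of paper}

Section \ref{sec:prelim} fixes notation and records the identities for free
cumulants that we need. Sections \ref{sec:square} and \ref{sec:rect} state the
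two theorems, and Section \ref{sec:ideas} outlines the argument. The complete
proofs are in Appendices \ref{app:square} and \ref{app:rect}. Appendix
\ref{app:wasserstein} checks some routine facts on empirical convergence.

\section{Preliminaries on Wasserstein convergence and free
probability}\label{sec:prelim}

\subsection{Notation and conventions}

The average of the entries of a vector $\bv$ is $\langle\bv\rangle$. Products of
vectors are taken entrywise, and functions act on matrices row by row. The
\emph{Gram matrix} of $\bv_1,\ldots,\bv_k$ has entries
$\langle\bv_i\bv_j\rangle$. Limits are almost sure limits as $n\to\infty$, with
the number of iterations fixed. All power series are formal.

\subsection{Wasserstein convergence of empirical distributions}

For $\bV\in\RR^{n\times k}$, we write $\bV\toW V$ if the empirical distribution
of the rows of $\bV$ converges weakly to the law of $V$, and each of its absolute
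moments stays bounded. By uniform integrability, this is equivalent to
$\langle f(\bV)\rangle\to\EE f(V)$ for all continuous $f$ of polynomial growth,
and hence to convergence in the Wasserstein distance $W_p$ for every $p\geq1$
\cite[Chapter 6]{Vil09}. We write $\bv\approx\bv'$ if
$\langle|\bv-\bv'|^p\rangle\to0$ for every $p\geq1$, and apply this notation to
matrices column by column.

\begin{proposition}\label{prop:W}
Suppose that $\bV\toW V$.
\begin{enumerate}[(a)]
\item If $\bV'\approx\bV$, then $\bV'\toW V$.
\item If $f$ has polynomial growth and is continuous outside a null set for the
law of $V$, then $(\bV,f(\bV))\toW(V,f(V))$. If $f_n$ are polynomials of bounded
degree whose coefficients converge to those of $f$, then
$(\bV,f_n(\bV))\toW(V,f(V))$.
\item If $\bG$ is independent of $\bV$ and has i.i.d.\ $\N(0,\bS)$ rows for a
fixed $\bS$, then $(\bV,\bG)\toW(V,G)$, where $G\sim\N(0,\bS)$ is independent
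of $V$.
\end{enumerate}
\end{proposition}

We also use Stein's lemma \cite{Ste81}: if $Z\sim\N(0,\bS)$ with $\bS$
non-singular, and $f$ is weakly differentiable with $f$ and $\nabla f$ of
polynomial growth, then
\begin{equation}\label{eq:stein}
\EE[Zf(Z)]=\bS\,\EE[\nabla f(Z)].
\end{equation}

\subsection{Free cumulants}

Let $\Lambda$ have finite moments of all orders, and set
$M(z)=\EE[(1-z\Lambda)^{-1}]=\sum_{k\geq0}\EE[\Lambda^k]z^k$. The free cumulants
$\kappa_k$ and the R-transform $R(x)=\sum_{k\geq1}\kappa_kx^{k-1}$ of $\Lambda$
are determined by
\[M(z)=1+xR(x)\qquad\text{where } x=zM(z),\]
see \cite[Section 2.5]{Nov14}. Each $\kappa_k$ is a polynomial in the first $k$
moments. The substitution $x=zM(z)$ is invertible and gives
$1+xR(x)-\Lambda x=M(z)(1-z\Lambda)$. Hence, as a series in $x$,
\begin{equation}\label{eq:R}
\EE\left[\frac{1}{1+xR(x)-\Lambda x}\right]=1.
\end{equation}

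\subsection{Rectangular free cumulants}

Fix $\gamma=m/n$. Let $\Lambda_m$ and $\Lambda_n$ be the mixtures of $\Lambda$
with a point mass at 0 that give $\Lambda$ the weights $\min(1,1/\gamma)$ and
$\min(1,\gamma)$, respectively. They describe $\min(m,n)$ singular values with
law $\Lambda$, padded by zeros to length $m$ or $n$. Thus
\begin{equation}\label{eq:mn}
\EE f(\Lambda_n)=\gamma\,\EE f(\Lambda_m)\qquad
\text{for every polynomial } f \text{ with } f(0)=0.
\end{equation}
In the rectangular setting we put $M(z)=\sum_{k\geq1}\EE[\Lambda_m^{2k}]z^k$.
The rectangular free cumulants $\kappa_{2k}$ and the rectangular R-transform
$R(x)=\sum_{k\geq1}\kappa_{2k}x^k$ are determined by
\[M(z)=R(x)\qquad\text{where } x=z(1+M(z))(1+\gamma M(z)),\]
see \cite[Lemma 3.4]{BG09}. Again the cumulants are polynomials in the moments.
Define
\[D(\lambda,x)=(1+R(x))(1+\gamma R(x))-\lambda^2x.\]
Under the above substitution, $D(\lambda,x)=(1+M(z))(1+\gamma
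M(z))(1-\lambda^2z)$. The mean of $(1-\lambda^2z)^{-1}$ is $1+M(z)$ for
$\lambda=\Lambda_m$, and $1+\gamma M(z)$ for $\lambda=\Lambda_n$. Hence
\begin{equation}\label{eq:Rrect}
\EE\left[\frac{1+\gamma R(x)}{D(\Lambda_m,x)}\right]=1,\qquad
\EE\left[\frac{1+R(x)}{D(\Lambda_n,x)}\right]=1.
\end{equation}

\section{AMP algorithm for symmetric square matrices}\label{sec:square}

Let $\bW=\bO^\top\bLambda\bO\in\RR^{n\times n}$ with $\bLambda=\diag(\blambda)$.
Given $\bu_1\in\RR^n$ and side information $\bE\in\RR^{n\times k}$, where
$k\geq0$ is fixed, the algorithm is
\begin{equation}\label{eq:AMP}
\bz_t=\bW\bu_t-\sum_{s\leq t}b_{ts}\bu_s,\qquad
\bu_{t+1}=u_{t+1}(\bz_1,\ldots,\bz_t,\bE).
\end{equation}

\subsection{Debiasing coefficients and limit covariance}

Let $\bDelta_t$ be the Gram matrix of $\bu_1,\ldots,\bu_t$. Let
$\bPhi_t\in\RR^{t\times t}$ be strictly lower-triangular, with entries
$\phi_{rs}=\langle\partial_su_r(\bz_1,\ldots,\bz_{r-1},\bE)\rangle$ for $s<r$.
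With $\kappa_k$ the free cumulants of the empirical distribution of $\blambda$,
set
\begin{equation}\label{eq:BSigma}
\bB_t=(b_{rs})_{r,s\leq t}=\sum_{j\geq0}\kappa_{j+1}\bPhi_t^j,\qquad
\bSigma_t=\sum_{i,j\geq0}\kappa_{i+j+2}\,\bPhi_t^i\bDelta_t(\bPhi_t^j)^\top.
\end{equation}
The sums are finite, and each matrix is the leading block of its successor. Our
$\bB_t$ is the transpose of the matrix so named in \cite{Fan22}.

The limiting objects are defined recursively, starting from the limits $\Lambda$
and $(U_1,E)$ in Assumption \ref{assump:square}. Given $\bSigma_{t-1}^\infty$,
let $(Z_1,\ldots,Z_{t-1})\sim\N(0,\bSigma_{t-1}^\infty)$ be independent of
$(U_1,E)$, and let $U_r=u_r(Z_1,\ldots,Z_{r-1},E)$ for $2\leq r\leq t$. Then
$\bDelta_t^\infty,\bPhi_t^\infty,\bB_t^\infty,\bSigma_t^\infty$ are defined as
above, using expectations in place of empirical averages and the free cumulants
$\kappa_k^\infty$ of $\Lambda$. The proof shows at each step that
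$\bSigma_t^\infty$ is positive definite, so that the recursion can continue.

\subsection{Main result}

Call a function $f(z,e)$ \emph{admissible} if it is continuous and weakly
differentiable in $z$, if $f$ and $\nabla_zf$ have polynomial growth, and if for
every $e$, $\nabla_zf$ is continuous at $(z,e)$ for Lebesgue-a.e.\ $z$.

\begin{assumption}\label{assump:square}
\hspace{1em}
\begin{enumerate}[(a)]
\item $\bO$ is Haar-distributed on the orthogonal group, independently of
$(\blambda,\bu_1,\bE)$.
\item $\blambda\toW\Lambda$ and $(\bu_1,\bE)\toW(U_1,E)$.
\item Each function $u_{t+1}$ is admissible.
\item $\Var[\Lambda]>0$, and for each $t\geq1$, $U_t$ is not in the linear span
of $\{U_s,Z_s:s<t\}$ in $L^2$. (For $t=1$ this says $\EE[U_1^2]>0$.)
\end{enumerate}
\end{assumption}

This is \cite[Assumption 4.2]{Fan22}. We have spelled out three conventions that
are used in the proofs there: the independence from $\bO$ is joint, $u_{t+1}$ is
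the continuous version of the weakly differentiable function, and continuity
refers to the pair $(z,e)$.

\begin{theorem}[{\cite[Theorem 4.3]{Fan22}}]\label{thm:square}
Let Assumption \ref{assump:square} hold and fix $t\geq1$. Then
$\bSigma_t^\infty$ is non-singular, and almost surely
$\bSigma_t\to\bSigma_t^\infty$ and
\[(\bu_1,\ldots,\bu_{t+1},\bz_1,\ldots,\bz_t,\bE)\toW
(U_1,\ldots,U_{t+1},Z_1,\ldots,Z_t,E).\]
\end{theorem}

\section{AMP algorithm for rectangular matrices}\label{sec:rect}

Let $\bW=\bO^\top\bLambda\bQ\in\RR^{m\times n}$, where
$\bLambda\in\RR^{m\times n}$ is diagonal with entries
$\blambda\in\RR^{\min(m,n)}$. Given $\bu_1\in\RR^m$ and side information
$\bE\in\RR^{m\times k}$ and $\bF\in\RR^{n\times\ell}$, the algorithm is
\begin{equation}\label{eq:AMPrect}
\begin{aligned}
\bz_t&=\bW^\top\bu_t-\sum_{s<t}b_{ts}\bv_s,&\qquad
\bv_t&=v_t(\bz_1,\ldots,\bz_t,\bF),\\
\by_t&=\bW\bv_t-\sum_{s\leq t}a_{ts}\bu_s,&
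\bu_{t+1}&=u_{t+1}(\by_1,\ldots,\by_t,\bE).
\end{aligned}
\end{equation}

\subsection{Debiasing coefficients and limit covariance}

Let $\bDelta_t$ and $\bGamma_t$ be the Gram matrices of $\bu_1,\ldots,\bu_t$ and
$\bv_1,\ldots,\bv_t$. Let $\bPhi_t,\bPsi_t\in\RR^{t\times t}$ have the entries
\[\phi_{rs}=\langle\partial_su_r(\by_1,\ldots,\by_{r-1},\bE)\rangle
\quad(s<r),\qquad
\psi_{rs}=\langle\partial_sv_r(\bz_1,\ldots,\bz_r,\bF)\rangle\quad(s\leq r),\]
and zeros elsewhere. With $\kappa_{2k}$ the rectangular free cumulants of the
empirical distribution of $\blambda$, set
\begin{gather}
\bA_t=(a_{rs})=\sum_{j\geq0}\kappa_{2j+2}(\bPsi_t\bPhi_t)^j\bPsi_t,\qquad
\bB_t=(b_{rs})=\gamma\sum_{j\geq0}\kappa_{2j+2}(\bPhi_t\bPsi_t)^j\bPhi_t,
\label{eq:AB}\\
\begin{aligned}
\bSigma_t&=\sum_{i,j\geq0}(\bPsi_t\bPhi_t)^i
\Big(\kappa_{2(i+j+1)}\bGamma_t+\kappa_{2(i+j+2)}\bPsi_t\bDelta_t\bPsi_t^\top\Big)
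\big((\bPsi_t\bPhi_t)^j\big)^\top,\\
\bOmega_t&=\gamma\sum_{i,j\geq0}(\bPhi_t\bPsi_t)^i
\Big(\kappa_{2(i+j+1)}\bDelta_t+\kappa_{2(i+j+2)}\bPhi_t\bGamma_t\bPhi_t^\top\Big)
\big((\bPhi_t\bPsi_t)^j\big)^\top.
\end{aligned}\label{eq:SigmaOmega}
\end{gather}
These are the matrices of \cite[Section 5.1]{Fan22}, with $\bA_t$ and $\bB_t$
transposed. Since the last column of $\bPhi_t$ vanishes, $\bB_t$ and $\bOmega_t$
involve neither the last row of $\bPsi_t$ nor the last row and column of
$\bGamma_t$. They are therefore available before $\bv_t$ is computed.

The limits
$\bOmega_1^\infty,\bSigma_1^\infty,\bOmega_2^\infty,\bSigma_2^\infty,\ldots$ are
defined in this order by the same formulas, using the cumulants of $\Lambda$ and
expectations over the following variables:
$(Y_1,\ldots,Y_t)\sim\N(0,\bSigma_t^\infty)$ is independent of $(U_1,E)$,
$(Z_1,\ldots,Z_t)\sim\N(0,\bOmega_t^\infty)$ is independent of $F$, and
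\[U_{t+1}=u_{t+1}(Y_1,\ldots,Y_t,E),\qquad V_t=v_t(Z_1,\ldots,Z_t,F).\]

\subsection{Main result}

The following is \cite[Assumption 5.2]{Fan22}, with the same conventions as
before.

\begin{assumption}\label{assump:rect}
The ratio $m/n=\gamma\in(0,\infty)$ is fixed, and:
\begin{enumerate}[(a)]
\item $\bO$ and $\bQ$ are Haar-distributed, independently of each other and of
$(\blambda,\bu_1,\bE,\bF)$.
\item $\blambda\toW\Lambda$, $(\bu_1,\bE)\toW(U_1,E)$, and $\bF\toW F$.
\item Each function $v_t$ and $u_{t+1}$ is admissible.
\item $\Var[\Lambda]>0$. For each $t\geq1$, $U_t$ is not in the linear span of
$\{U_s,Y_s:s<t\}$, and $V_t$ is not in the linear span of
$\{V_s:s<t\}\cup\{Z_s:s\leq t\}$.
\end{enumerate}
\end{assumption}

\begin{theorem}[{\cite[Theorem 5.3]{Fan22}}]\label{thm:rect}
Let Assumption \ref{assump:rect} hold and fix $t\geq1$. Then $\bSigma_t^\infty$
and $\bOmega_t^\infty$ are non-singular, and almost surely
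$\bSigma_t\to\bSigma_t^\infty$, $\bOmega_t\to\bOmega_t^\infty$, and
\begin{align*}
(\bu_1,\ldots,\bu_{t+1},\by_1,\ldots,\by_t,\bE)&\toW
(U_1,\ldots,U_{t+1},Y_1,\ldots,Y_t,E),\\
(\bv_1,\ldots,\bv_t,\bz_1,\ldots,\bz_t,\bF)&\toW
(V_1,\ldots,V_t,Z_1,\ldots,Z_t,F).
\end{align*}
\end{theorem}

\section{Proof ideas}\label{sec:ideas}

Consider the symmetric case, and write $\hat\bu_t=\bO\bu_t$ and
$\hat\bz_t=\bO\bz_t$ for the iterates in the eigenbasis. By Stein's lemma,
$\bx_t=\bu_t-\sum_{s<t}\phi_{ts}\bz_s$ is asymptotically orthogonal to
$\bz_1,\ldots,\bz_{t-1}$. We run the algorithm by alternately applying $\bO$ to
$\bx_t$ and $\bO^\top$ to $\hat\bz_t$. A Haar matrix returns asymptotically
Gaussian vectors as long as its inputs in each direction are asymptotically
orthogonal to its outputs in the other direction. If $G_t$ denotes the Gaussian
limit of $\bO\bx_t$, then a typical row in the eigenbasis solves
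\[\hat U=G+\bPhi\hat Z,\qquad \hat Z=\Lambda\hat U-\bB\hat U.\]
It remains to show that $\hat Z$ is uncorrelated with $G$, and to find
$\bSigma=\EE[\hat Z\hat Z^\top]$.

Identity (\ref{eq:R}) says that $\EE[\hat U\mid G]=G$, that is,
$\bPhi\,\EE[\hat Z\mid G]=0$. If $\bPhi$ could be cancelled, then $\hat Z$ would
be uncorrelated with $G$, and the symmetric matrix
$\EE[\Lambda\hat U\hat U^\top]$ would equal $\bPhi\bSigma+\bDelta\bB^\top$. The
symmetry of this expression determines $\bSigma$, again provided that $\bPhi$
can be cancelled. A finite strictly lower-triangular matrix is never injective,
but an infinite one with non-zero subdiagonal is. So we perturb $\bPhi$ and
continue the linear recursion indefinitely. This is done only in the limiting
system, where both claims are polynomial identities in $\bPhi$.

In the rectangular case, we interleave the multiplications by $\bW^\top$ and
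$\bW$. The two formulas (\ref{eq:SigmaOmega}) then become the diagonal blocks of
the single formula (\ref{eq:BSigma}), with the odd cumulants set to zero.

\appendix

\section{Proof for symmetric square matrices}\label{app:square}

\subsection{Symmetry determines the covariance}

We use matrices indexed by all positive integers. If $\bL,\bL'$ are
lower-triangular and $\bD$ is arbitrary, each entry of $\bL\bD\bL'^\top$ is a
finite sum, so no questions of convergence arise. If $\bPhi$ is strictly
lower-triangular, the first $j$ rows of $\bPhi^j$ vanish, so $f\mapsto f(\bPhi)$
is a ring homomorphism on formal power series.

Call $\bPhi$ a \emph{shift} if it is infinite and strictly lower-triangular, with
$\phi_{s+1,s}\neq0$ for all $s$. A shift is injective: if $d_s$ is the first
non-zero entry of $d$, then $(\bPhi d)_{s+1}=\phi_{s+1,s}d_s\neq0$.

\begin{lemma}\label{lemma:sylvester}
Let $\bPhi$ be a shift, let $\kappa_1,\kappa_2,\ldots$ be any real numbers, and
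let $\bB=\sum_{j\geq0}\kappa_{j+1}\bPhi^j$. If $\bDelta$, $\bSigma$, and
$\bPhi\bSigma+\bDelta\bB^\top$ are all symmetric, then
\[\bSigma=\sum_{i,j\geq0}\kappa_{i+j+2}\,\bPhi^i\bDelta(\bPhi^j)^\top.\]
\end{lemma}
\begin{proof}
The hypothesis gives $\bPhi\bSigma-\bSigma\bPhi^\top=\bB\bDelta-\bDelta\bB^\top$.
The stated series solves this equation, because its terms with $i+j=k$ telescope
on the left side to
$\kappa_{k+2}(\bPhi^{k+1}\bDelta-\bDelta(\bPhi^{k+1})^\top)$. The difference
$\bD$ of two solutions satisfies $\bPhi\bD=\bD\bPhi^\top$. Column $t$ of
$\bD\bPhi^\top$ is a linear combination of the first $t-1$ columns of $\bD$. So
the first non-zero column of $\bD$ would lie in the kernel of $\bPhi$. Hence
$\bD=0$.
\end{proof}

\subsection{The iteration in the eigenbasis}

\begin{lemma}\label{lemma:linear}
Let $\Lambda$ have finite moments of all orders, with free cumulants $\kappa_k$
and R-transform $R$. Let $G\in\RR^t$ be a centered Gaussian vector independent of
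$\Lambda$. For any strictly lower-triangular $\bPhi\in\RR^{t\times t}$, set
$\bB=R(\bPhi)$ and define $\hat U_1,\hat Z_1,\hat U_2,\ldots,\hat Z_t$
successively by
\begin{equation}\label{eq:linear}
\hat U=G+\bPhi\hat Z,\qquad\hat Z=\Lambda\hat U-\bB\hat U.
\end{equation}
Then $\EE[G\hat Z^\top]=0$, and $\bSigma=\EE[\hat Z\hat Z^\top]$ is given in
terms of $\bDelta=\EE[\hat U\hat U^\top]$ by the formula (\ref{eq:BSigma}).
\end{lemma}
\begin{proof}
Both claims are polynomial identities in the entries of $\bPhi$, so by continuity
we may assume that $\phi_{s+1,s}\neq0$ for $s<t$. Extend $\bPhi$ to a shift in
any way, and extend $G$ by zeros. The solution of the infinite system
(\ref{eq:linear}) has the same first $t$ coordinates as before, so it suffices to
prove the claims for this system.

Eliminating $\hat Z$ gives $(\Id+\bPhi R(\bPhi)-\Lambda\bPhi)\hat U=G$. By
(\ref{eq:R}) at $x=\bPhi$, we get $\EE[\hat U\mid G]=G$. Then
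$\bPhi\,\EE[\hat Z\mid G]=0$, so $\EE[\hat Z\mid G]=0$ by injectivity. This
proves the first claim. It follows that $\EE[\hat U\hat Z^\top]=\bPhi\bSigma$,
and therefore
\[\bPhi\bSigma+\bDelta\bB^\top=\EE\big[\hat U(\hat Z+\bB\hat U)^\top\big]
=\EE\big[\Lambda\hat U\hat U^\top\big].\]
The right side is symmetric, so Lemma \ref{lemma:sylvester} gives the second
claim.
\end{proof}

\subsection{Conditioning argument}

\begin{definition}\label{def:query}
Consider finitely many independent Haar orthogonal matrices, with dimensions
proportional to $n$, and a $\sigma$-field $\cF_0$ independent of them. Let each
of $\bM_1,\bM_2,\ldots$ be one of these matrices or the transpose of one,
according to a fixed schedule. A matrix and its transpose count as different.
A \emph{query sequence} consists of \emph{queries} $\bq_j$ and \emph{answers}
$\ba_j=\bM_j\bq_j$, where $\bq_j$ is measurable with respect to
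$\cF_{j-1}=\sigma(\cF_0,\ba_1,\ldots,\ba_{j-1})$. The query $\bq_j$ is
\emph{regular} if, almost surely:
\begin{enumerate}[(i)]
\item $\langle|\bq_j|^p\rangle$ stays bounded for each $p\geq1$;
\item the Gram matrix of $\{\bq_i:i\leq j,\ \bM_i=\bM_j\}$ has a deterministic
non-singular limit;
\item $\langle\bq_j\ba_i\rangle\to0$ for each $i<j$ with $\bM_i=\bM_j^\top$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:haar}
Suppose the first $J$ queries are regular. For each
$\bM\in\{\bM_1,\ldots,\bM_J\}$, let $\bS_\bM$ be the limiting Gram matrix of
those among them that are made to $\bM$. Then, on an extension of the probability
space,
\[(\ba_j:j\leq J,\ \bM_j=\bM)\approx\bG_\bM,\]
where $\bG_\bM$ has i.i.d.\ $\N(0,\bS_\bM)$ rows, and the matrices $\bG_\bM$ are
independent of each other and of $\cF_0$.
\end{lemma}
\begin{proof}
Say that an orthogonal matrix $\bM$ is \emph{uniform subject to} $\bM\bC=\bD$ if
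it satisfies this constraint and restricts to a Haar-distributed isometry between
the orthogonal complements of the column spans of $\bC$ and $\bD$. This is the
only law on the constraint set that is invariant under left multiplication by the
orthogonal matrices fixing $\bD$. For a fixed $\bq$, draw $\ba$ from the law of
$\bM\bq$, and then draw $\bM'$ uniformly subject to $\bM'(\bC,\bq)=(\bD,\ba)$.
The law of $\bM'$ has the same invariance, so $(\ba,\bM')$ is distributed as
$(\bM\bq,\bM)$. By induction on $j$, it follows that given $\cF_{j-1}$, the Haar
matrices are independent and uniform subject to the first $j-1$ answers.

Fix $j\leq J$, and let $\bM=\bM_j$ have dimension $N$. Let $\bX$ and $\bX'$ have
as columns the earlier queries to $\bM$ and to $\bM^\top$, with answers
$\bY=\bM\bX$ and $\bY'=\bM^\top\bX'$. The constraint on $\bM$ is
$\bM(\bX,\bY')=(\bY,\bX')$. Write $\bq_j=\bX\alpha+\bY'\beta+\bq_\perp$ with
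$\bq_\perp$ orthogonal to the columns of $(\bX,\bY')$, and let $\Pi$ be the
projection onto the column span of $(\bY,\bX')$. Given $\cF_{j-1}$, the vector
$\bM\bq_\perp$ is uniform on a sphere in the kernel of $\Pi$. Thus
\begin{equation}\label{eq:answer}
\ba_j=\bY\alpha+\bX'\beta+\|\bq_\perp\|\,
\frac{\bxi_j-\Pi\bxi_j}{\|\bxi_j-\Pi\bxi_j\|},
\end{equation}
where $\bxi_j\sim\N(0,\Id)$ is independent of
$(\cF_{j-1},\bxi_1,\ldots,\bxi_{j-1})$. Here $\Pi\bxi_j$ and the length of
$\bxi_j-\Pi\bxi_j$ are drawn with new independent randomness, as is its direction
if $\bq_\perp=0$.

We show by induction that $\ba_j$ is $\approx$ to a fixed linear combination of
$\{\bxi_i:i\leq j,\ \bM_i=\bM\}$. Each entry of
$N^{-1}\bX^\top\bY'=N^{-1}\bY^\top\bX'$ involves two queries, and tends to 0 by
(iii) for the later one. Also $\bY'^\top\bY'=\bX'^\top\bX'$. So by (ii), the Gram
matrix of $(\bX,\bY')$ has a deterministic, block-diagonal, non-singular limit.
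By (ii) and (iii) for $\bq_j$, we then have $\alpha\to\alpha^\infty$,
$\beta\to0$, and $N^{-1}\|\bq_\perp\|^2\to\sigma^2$, with $\alpha^\infty$ and
$\sigma\geq0$ deterministic.

Since $\Pi$ has rank less than $j$, $\EE\|\Pi\bxi_j\|^{2p}$ is bounded in $n$.
For $p\geq2$, the quantity $\langle|\Pi\bxi_j|^p\rangle\leq
N^{-1}\|\Pi\bxi_j\|^p$ thus has summable second moments, so $\Pi\bxi_j\approx0$.
Moreover $N^{-1}\|\bxi_j\|^2\to1$. The columns of $\bX'$ and $\bY$ have bounded
empirical moments, by (i) and by the induction hypothesis. So (\ref{eq:answer})
gives
\[\ba_j\approx\bY\alpha^\infty+\sigma\bxi_j,\]
which completes the induction.

These linear combinations form matrices $\bG_\bM$ with i.i.d.\ centered Gaussian
rows, built from disjoint sets of the $\bxi_i$. The row covariance is the limiting
Gram matrix of the answers. This equals $\bS_\bM$ because $\bM$ is orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
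Define
\[\bx_t=\bu_t-\sum_{s<t}\phi_{ts}\bz_s,\qquad
\bg_t=\bO\bx_t,\qquad\hat\bu_t=\bO\bu_t,\qquad\hat\bz_t=\bO\bz_t.\]
Multiplying the definitions of $\bx_t$ and $\bz_t$ by $\bO$ gives
\begin{equation}\label{eq:rotated}
\hat\bu_t=\bg_t+\sum_{s<t}\phi_{ts}\hat\bz_s,\qquad
\hat\bz_t=\bLambda\hat\bu_t-\sum_{s\leq t}b_{ts}\hat\bu_s.
\end{equation}
Let $\cF_0=\sigma(\blambda,\bu_1,\bE)$. Then $\bx_t,\bPhi_t,\bB_t$ are determined
by $\cF_0$ and $\bz_1,\ldots,\bz_{t-1}$. By (\ref{eq:rotated}), $\hat\bz_t$ is
determined by these and $\bg_1,\ldots,\bg_t$. Hence
$\bx_1,\hat\bz_1,\bx_2,\hat\bz_2,\ldots$ is a query sequence, made alternately to
$\bO$ and $\bO^\top$, with answers $\bg_1,\bz_1,\bg_2,\bz_2,\ldots$.

We show by induction on $t$ that $\bx_t$ and $\hat\bz_t$ are regular, and that
the Gram matrix of $\hat\bz_1,\ldots,\hat\bz_t$ tends to $\bSigma_t^\infty$.
Assume this for all earlier iterations. (For $t=1$ nothing is assumed.)

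\medskip\noindent{\bf Step 1: Analysis of $\bx_t$.}
By Lemma \ref{lemma:haar} and Proposition \ref{prop:W}(a,c), the vectors
$\bz_1,\ldots,\bz_{t-1}$ converge jointly with $(\bu_1,\bE)$ to a
$\N(0,\bSigma_{t-1}^\infty)$ vector independent of $(U_1,E)$. Since
$\hat\bz_{t-1}$ is regular, this Gaussian vector has a density, so the
discontinuities of the derivatives $\partial_su_r$, $r\leq t$, have probability
0. Proposition \ref{prop:W}(b) now gives
\begin{equation}\label{eq:conclusion}
(\bu_1,\ldots,\bu_t,\bz_1,\ldots,\bz_{t-1},\bE)\toW
(U_1,\ldots,U_t,Z_1,\ldots,Z_{t-1},E),
\end{equation}
as well as $\bDelta_t\to\bDelta_t^\infty$ and $\bPhi_t\to\bPhi_t^\infty$. As
$\kappa_k\to\kappa_k^\infty$, also $\bB_t\to\bB_t^\infty$ and
$\bSigma_t\to\bSigma_t^\infty$.

Jointly with (\ref{eq:conclusion}), $\bx_r\toW
X_r=U_r-\sum_{s<r}\phi_{rs}^\infty Z_s$ for $r\leq t$. This gives condition (i)
of Definition \ref{def:query}. By Assumption \ref{assump:square}(d), no $X_r$ is
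in the span of $X_1,\ldots,X_{r-1}$, which gives (ii). Applying (\ref{eq:stein})
conditionally on $E$ shows that $\EE[X_tZ_s]=0$ for $s<t$, which is (iii). So
$\bx_t$ is regular.

\medskip\noindent{\bf Step 2: Analysis of $\hat\bz_t$.}
Lemma \ref{lemma:haar} now applies up to the query $\bx_t$. It gives
$(\blambda,\bg_1,\ldots,\bg_t)\toW(\Lambda,G)$, where $G$ is a non-singular
centered Gaussian vector independent of $\Lambda$. By (\ref{eq:rotated}), the
vectors $\hat\bu_s,\hat\bz_s$ for $s\leq t$ are row-wise polynomials in
$(\blambda,\bg_1,\ldots,\bg_t)$ with convergent coefficients. So they converge,
jointly with these vectors, to the solution $(\hat U,\hat Z)$ of
(\ref{eq:linear}) for $\bPhi=\bPhi_t^\infty$. This gives (i). Since $\bO$ is
orthogonal, $\EE[\hat U\hat U^\top]=\bDelta_t^\infty$. Then Lemma
\ref{lemma:linear} gives (iii), and also
$\EE[\hat Z\hat Z^\top]=\bSigma_t^\infty$.

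For (ii), condition on $(\Lambda,G_1,\ldots,G_{t-1})$. This fixes
$\hat Z_1,\ldots,\hat Z_{t-1}$ and $\hat Z_t-(\Lambda-\kappa_1^\infty)G_t$, while
$G_t$ keeps a positive variance. Since $\PP[\Lambda\neq\kappa_1^\infty]>0$,
$\hat Z_t$ is not in the span of $\hat Z_1,\ldots,\hat Z_{t-1}$. So
$\bSigma_t^\infty$ is non-singular and $\hat\bz_t$ is regular.

This completes the induction. The remaining claim of the theorem is
(\ref{eq:conclusion}) for $t+1$.
\end{proof}

\section{Proof for rectangular matrices}\label{app:rect}

\subsection{The iteration in the singular vector bases}

Here $R$ and $\kappa_{2k}$ denote the rectangular R-transform and cumulants of
$\Lambda$.

\begin{lemma}\label{lemma:linearrect}
Let $\bPhi\in\RR^{t\times t}$ be strictly lower-triangular, let
$\bPsi\in\RR^{t\times t}$ be lower-triangular, and define $\bA,\bB$ by
(\ref{eq:AB}). Let $G,H\in\RR^t$ be independent centered Gaussian vectors. For a
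scalar $\lambda$, define $\hat U_1,\hat Z_1,\hat V_1,\hat Y_1,\hat U_2,\ldots$
successively by
\begin{equation}\label{eq:linearrect}
\hat U=G+\bPhi\hat Y,\qquad\hat Z=\lambda\hat U-\bB\hat V,\qquad
\hat V=H+\bPsi\hat Z,\qquad\hat Y=\lambda\hat V-\bA\hat U.
\end{equation}
Write $\EE_m$ or $\EE_n$ when $\lambda$ is independent of $(G,H)$ and has the law
of $\Lambda_m$ or $\Lambda_n$. Then $\EE_m[G\hat Y^\top]=0$ and
$\EE_n[H\hat Z^\top]=0$, and the formulas (\ref{eq:SigmaOmega}) hold for
\[\bDelta=\EE_m[\hat U\hat U^\top],\qquad\bSigma=\EE_m[\hat Y\hat Y^\top],\qquad
\bGamma=\EE_n[\hat V\hat V^\top],\qquad\bOmega=\EE_n[\hat Z\hat Z^\top].\]
\end{lemma}
\begin{proof}
The claims are polynomial identities in the entries of $\bPhi$ and $\bPsi$. As in
Lemma \ref{lemma:linear}, we may therefore pass to an infinite system in which
all $\phi_{s+1,s}$ and $\psi_{ss}$ are non-zero. Then $\bPhi$ and $\bPsi$ are
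injective.

Since $\bPhi\bA=R(\bPhi\bPsi)$ and $\bPsi\bB=\gamma R(\bPsi\bPhi)$, eliminating
$\hat Y$ and $\hat Z$ gives
\[(\Id+R(\bPhi\bPsi))\hat U=G+\lambda\bPhi\hat V,\qquad
(\Id+\gamma R(\bPsi\bPhi))\hat V=H+\lambda\bPsi\hat U.\]
Multiply these by $\Id+\gamma R(\bPhi\bPsi)$ and $\Id+R(\bPsi\bPhi)$,
respectively. Using $R(\bPhi\bPsi)\bPhi=\bPhi R(\bPsi\bPhi)$ and
$R(\bPsi\bPhi)\bPsi=\bPsi R(\bPhi\bPsi)$ to substitute each equation into the
other, we obtain
\begin{align*}
D(\lambda,\bPhi\bPsi)\hat U&=(\Id+\gamma R(\bPhi\bPsi))G+\lambda\bPhi H,\\
D(\lambda,\bPsi\bPhi)\hat V&=(\Id+R(\bPsi\bPhi))H+\lambda\bPsi G.
\end{align*}
As $G$ and $H$ are centered, (\ref{eq:Rrect}) shows that $\EE_m[\hat U\mid G]=G$
and $\EE_n[\hat V\mid H]=H$. By injectivity, $\EE_m[\hat Y\mid G]=0$ and
$\EE_n[\hat Z\mid H]=0$. This proves the first two claims.

It follows that
\begin{equation}\label{eq:adjoint}
\begin{aligned}
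\bPhi\bSigma+\bDelta\bA^\top&=\EE_m\big[\hat U(\hat Y+\bA\hat U)^\top\big]
=\EE_m\big[\lambda\hat U\hat V^\top\big],\\
\bPsi\bOmega+\bGamma\bB^\top&=\EE_n\big[\hat V(\hat Z+\bB\hat V)^\top\big]
=\EE_n\big[\lambda\hat V\hat U^\top\big]
=\gamma\,\EE_m\big[\lambda\hat V\hat U^\top\big],
\end{aligned}
\end{equation}
where the last step is (\ref{eq:mn}). Now form the block matrices
\[\tilde\bPhi=\begin{pmatrix}0&\bPhi\\\bPsi&0\end{pmatrix},\quad
\tilde\bB=\begin{pmatrix}0&\bB/\gamma\\\bA&0\end{pmatrix},\quad
\tilde\bDelta=\begin{pmatrix}\bDelta&0\\0&\bGamma\end{pmatrix},\quad
\tilde\bSigma=\begin{pmatrix}\bOmega/\gamma&0\\0&\bSigma\end{pmatrix}.\]
Relabel index $s$ of the first block as $2s-1$, and index $s$ of the second as
$2s$. Then $\tilde\bPhi$ is a shift, with subdiagonal
$\psi_{11},\phi_{21},\psi_{22},\ldots$. With $\kappa_k=0$ for odd $k$,
(\ref{eq:AB}) says that $\tilde\bB=\sum_{j\geq0}\kappa_{j+1}\tilde\bPhi^j$, and
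(\ref{eq:adjoint}) says that
$\tilde\bPhi\tilde\bSigma+\tilde\bDelta\tilde\bB^\top$ is symmetric. Apply Lemma
\ref{lemma:sylvester}. Only terms whose two exponents are both even or both odd
remain, so
\[\tilde\bSigma=\sum_{i,j\geq0}\tilde\bPhi^{2i}
\Big(\kappa_{2(i+j+1)}\tilde\bDelta
+\kappa_{2(i+j+2)}\tilde\bPhi\tilde\bDelta\tilde\bPhi^\top\Big)
(\tilde\bPhi^{2j})^\top.\]
Since $\tilde\bPhi^2=\diag(\bPhi\bPsi,\bPsi\bPhi)$ and
$\tilde\bPhi\tilde\bDelta\tilde\bPhi^\top
=\diag(\bPhi\bGamma\bPhi^\top,\bPsi\bDelta\bPsi^\top)$, the two diagonal blocks of
this identity are (\ref{eq:SigmaOmega}).
\end{proof}

\subsection{Conditioning argument}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Define
\begin{gather*}
\bx_t=\bu_t-\sum_{s<t}\phi_{ts}\by_s,\qquad
\bx_t'=\bv_t-\sum_{s\leq t}\psi_{ts}\bz_s,\\
(\bg_t,\hat\bu_t,\hat\by_t)=\bO(\bx_t,\bu_t,\by_t),\qquad
(\bh_t,\hat\bv_t,\hat\bz_t)=\bQ(\bx_t',\bv_t,\bz_t).
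\end{gather*}
Then (\ref{eq:AMPrect}) gives
\begin{equation}\label{eq:rotatedrect}
\begin{aligned}
\hat\bu_t&=\bg_t+\sum_{s<t}\phi_{ts}\hat\by_s,&\qquad
\hat\bz_t&=\bLambda^\top\hat\bu_t-\sum_{s<t}b_{ts}\hat\bv_s,\\
\hat\bv_t&=\bh_t+\sum_{s\leq t}\psi_{ts}\hat\bz_s,&
\hat\by_t&=\bLambda\hat\bv_t-\sum_{s\leq t}a_{ts}\hat\bu_s.
\end{aligned}
\end{equation}
So the algorithm is a query sequence with
$\cF_0=\sigma(\blambda,\bu_1,\bE,\bF)$. Iteration $t$ makes the queries
$\bx_t,\hat\bz_t,\bx_t',\hat\by_t$ to $\bO,\bQ^\top,\bQ,\bO^\top$, in this order,
and receives the answers $\bg_t,\bz_t,\bh_t,\by_t$. We show that every query is
regular, and that the Gram matrices of $\hat\bz_1,\ldots,\hat\bz_t$ and
$\hat\by_1,\ldots,\hat\by_t$ tend to $\bOmega_t^\infty$ and $\bSigma_t^\infty$.
In treating each query, we assume these claims for all earlier queries.

\medskip\noindent{\bf Step 1: Analysis of $\bx_t$ and $\bx_t'$.}
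Step 1 of the proof of Theorem \ref{thm:square} applies to $\bx_t$, with $\by_s$
in place of $\bz_s$. It shows that
$(\bu_1,\ldots,\bu_t,\by_1,\ldots,\by_{t-1},\bE)$, $\bDelta_t$, and $\bPhi_t$
have the stated limits, and that $\bx_t$ is regular. At the query $\bx_t'$, Lemma
\ref{lemma:haar} shows that $(\bz_1,\ldots,\bz_t)$ has the non-singular limit
$\N(0,\bOmega_t^\infty)$, independent of $F$. The same argument then gives the
stated limits of $(\bv_1,\ldots,\bv_t,\bz_1,\ldots,\bz_t,\bF)$, $\bGamma_t$, and
$\bPsi_t$. The limits $X_r'=V_r-\sum_{s\leq r}\psi_{rs}^\infty Z_s$ of the
$\bx_r'$ are linearly independent by Assumption \ref{assump:rect}(d), and
$\EE[X_t'Z_s]=0$ for $s\leq t$ by (\ref{eq:stein}). So $\bx_t'$ is regular.

\medskip\noindent{\bf Step 2: Analysis of $\hat\by_t$.}
By Lemma \ref{lemma:haar}, $(\bg_1,\ldots,\bg_t)\approx\bG_\bO$ and
$(\bh_1,\ldots,\bh_t)\approx\bG_\bQ$, where the right sides have i.i.d.\
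non-singular centered Gaussian rows and are independent of each other and of
$\blambda$. Pad $\blambda$ with zeros to length $\max(m,n)$. Pad the shorter of
$(\bg_1,\ldots,\bg_t)$ and $(\bh_1,\ldots,\bh_t)$ to this length with new
independent rows from the corresponding Gaussian law. By Proposition
\ref{prop:W}(a,c), the first $m$ rows of the padded array converge to
$(\Lambda_m,G,H)$, and the first $n$ rows converge to $(\Lambda_n,G,H)$, where
the three components are independent.

Now solve (\ref{eq:linearrect}) in each row, with the coefficients
$\bPhi_t,\bPsi_t,\bA_t,\bB_t$. In the padded rows $\lambda=0$, so the equations
for $(\hat U,\hat Y)$ decouple from those for $(\hat V,\hat Z)$. Comparing with
(\ref{eq:rotatedrect}), the first $m$ rows of the solution therefore give exactly
$\hat\bu_s,\hat\by_s$, and the first $n$ rows give exactly $\hat\bv_s,\hat\bz_s$.
The coefficients converge by Step 1. So by Proposition \ref{prop:W}(b),
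\[(\bg_s,\hat\bu_s,\hat\by_s)_{s\leq t}\toW(G,\hat U,\hat Y)
\text{ under }\EE_m,\qquad
(\bh_s,\hat\bv_s,\hat\bz_s)_{s\leq t}\toW(H,\hat V,\hat Z)\text{ under }\EE_n,\]
where the limits are those of Lemma \ref{lemma:linearrect} for
$\bPhi_t^\infty,\bPsi_t^\infty$. This gives (i). Since $\bO$ and $\bQ$ are
orthogonal, $\EE_m[\hat U\hat U^\top]=\bDelta_t^\infty$ and
$\EE_n[\hat V\hat V^\top]=\bGamma_t^\infty$. The lemma then gives (iii) and
$\EE_m[\hat Y\hat Y^\top]=\bSigma_t^\infty$.

Conditioning on $(\lambda,G,H_1,\ldots,H_{t-1})$ fixes
$\hat Y_1,\ldots,\hat Y_{t-1}$ and $\hat Y_t-\lambda H_t$, while $H_t$ keeps a
positive variance. As $\PP[\Lambda_m\neq0]>0$, $\hat Y_t$ is not in the span of
$\hat Y_1,\ldots,\hat Y_{t-1}$. This gives (ii).

\medskip\noindent{\bf Step 3: Analysis of $\hat\bz_t$.}
At this query, $\bh_t$ and the last row of $\bPsi_t$ are not yet available, and
we replace them by zeros. Among the vectors in (\ref{eq:rotatedrect}) up to
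iteration $t$, this changes only $\hat\bv_t$ and $\hat\by_t$. It does not change
the formulas for $\bB_t$ and $\bOmega_t$. The argument of Step 2 then gives (i),
and Lemma \ref{lemma:linearrect} gives (iii) and
$\EE_n[\hat Z\hat Z^\top]=\bOmega_t^\infty$. Conditioning on $\lambda$ and
$(G_s,H_s)_{s<t}$ fixes $\hat Z_1,\ldots,\hat Z_{t-1}$ and
$\hat Z_t-\lambda G_t$, while $G_t$ keeps a positive variance. As
$\PP[\Lambda_n\neq0]>0$, this gives (ii).

This completes the induction, and shows that $\bSigma_t^\infty$ and
$\bOmega_t^\infty$ are non-singular. The convergence statements of the theorem
follow from Step 1 and $\kappa_{2k}\to\kappa_{2k}^\infty$.
\end{proof}

\section{Properties of empirical Wasserstein convergence}\label{app:wasserstein}

\begin{proof}[Proof of Proposition \ref{prop:W}]
For (a), couple row $i$ of $\bV$ with row $i$ of $\bV'$. This shows that the
$W_p$ distance between the two empirical distributions tends to 0 for every $p$.

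For (b), weak convergence follows from the continuous mapping theorem, and the
moments stay bounded because $f$ has polynomial growth. In the second statement,
$f_n(\bV)\approx f(\bV)$ because $\bV$ has bounded empirical moments, so (a)
applies.

For (c), let $f$ be bounded and continuous. Then so is $\bar f(v)=\EE f(v,G)$.
Hoeffding's inequality conditional on $\bV$ and the Borel--Cantelli lemma give
$\langle f(\bV,\bG)\rangle-\langle\bar f(\bV)\rangle\to0$. Hence
$\langle f(\bV,\bG)\rangle\to\EE f(V,G)$. Applying this to a countable
convergence-determining family of functions $f$ proves almost sure weak
convergence. Each empirical absolute moment of $\bG$ has a fourth central moment
of order $n^{-2}$, so it converges almost surely and in particular stays bounded.
\end{proof}

\end{document}
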